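\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fS}{\mathfrak S}
\newcommand{\cD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\sbe}{\subseteq}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}

\begin{document}

\title{Pattern-Knuth closed sets with any number of Knuth classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of permutations is pattern-Knuth closed if the permutations avoiding it form a union of Knuth classes. Bloom and Sagan classified such subsets of $\fS_n$ made of one or two Knuth classes and showed that they are swap closed. We treat an arbitrary number $p$ of classes. We show that the descent words which occur contain neither $U^pDU^p$ nor $D^pUD^p$, and that this is sharp for every $p$. It follows that, for each $p$, all such sets are assembled from finitely many families. We also find exactly how far the equivalence with swap closure extends: for $n\ge4$, the fewest Knuth classes in a counterexample is $\min\{n-1,5\}$.
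\end{abstract}

\section{Introduction}

Let $\fS_n$ be the set of permutations $\pi=\pi_1\dots\pi_n$ of $\{1,\dots,n\}$. We identify any sequence of distinct real numbers with the permutation having the same relative order. Then $\si$ \emph{contains} $\pi$ if $\pi$ is a subsequence of $\si$. A \emph{factor} is a subsequence in consecutive positions. We write $\lis\pi$ and $\lds\pi$ for the greatest lengths of an increasing and a decreasing subsequence. Let $\fS_k(\Pi)$ consist of the permutations in $\fS_k$ containing no member of $\Pi$. Hamaker, Pawlowski, and Sagan~\cite{hps} asked when
$$
Q_k(\Pi)=\sum_{\si\in\fS_k(\Pi)}F_{\Des\si}
$$
is symmetric or Schur nonnegative for all $k$. Here $F_{\Des\si}$ is the fundamental quasisymmetric function indexed by the descent set of $\si$.

One source of examples is the Robinson--Schensted map $\pi\mapsto(P(\pi),Q(\pi))$. The \emph{Knuth class} of a standard Young tableau $T$ is $K(T)=\{\pi\mid P(\pi)=T\}$. Call $\Pi$ \emph{pattern-Knuth closed} if every $\fS_k(\Pi)$ is a union of Knuth classes. This makes every $Q_k(\Pi)$ Schur nonnegative.

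The \emph{word} of $\pi\in\fS_n$ has length $n-1$. Its $i$th letter is $D$ if $\pi_i>\pi_{i+1}$ and $U$ otherwise. The word of a tableau has $i$th letter $D$ if $i+1$ is in a lower row than $i$, and $U$ otherwise. A \emph{run} of a word is a maximal factor of equal letters, and a \emph{subword} need not be a factor. Let $\cD_J$ be the set of permutations with word $J$. A \emph{superstandard hook} is a tableau whose word has at most two runs, and it is the only tableau with that word. Following Lewis (see~\cite{bs}), a set is \emph{swap closed} if it is closed under interchanging adjacent entries which differ by more than one.

\begin{thm}[{\cite[Section 5]{bs}}]\label{bs}
Let $\Pi\sbe\fS_n$ be nonempty.
\begin{enumerate}
\item[(a)] $\Pi$ is swap closed if and only if it is a union of sets $\cD_J^{-1}$.
\item[(b)] If $\Pi\sbe\cD_J^{-1}$ is pattern-Knuth closed, then $\Pi=\cD_J^{-1}$.
\item[(c)] A union of at most two Knuth classes is pattern-Knuth closed if and only if it is swap closed. For one class $K(T)$, this happens exactly when $T$ is a superstandard hook.
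\end{enumerate}
\end{thm}

The one-class classification is due to~\cite{hps}, where it is also shown that each $\cD_J^{-1}$ is pattern-Knuth closed. Bloom and Sagan observed that (c) fails for three classes in $\fS_4$. Other parts of their paper have since been extended. Marmor~\cite{mar} proved their conjecture on small sets $\Pi$ with $Q_k(\Pi)$ symmetric, and Le~\cite{le} classified such sets with at most $n-1$ elements. Albert, Searles, and Slattery-Holmes~\cite{ass} extended the theorem on partial shuffles. We know of no earlier extension of (c) beyond two classes.

We prove three results about a pattern-Knuth closed union $\Pi\sbe\fS_n$ of $p$ Knuth classes, with $p$ arbitrary.
\begin{itemize}
\item No tableau of $\Pi$ has $U^pDU^p$ or $D^pUD^p$ as a subword of its word (Theorem~\ref{subword}). This is sharp for every $p$, and $p=1$ is the characterization by superstandard hooks.
\item $\Pi$ is a disjoint union of sets obtained by stretching the first rows and columns of examples of length $O(p^2)$ (Theorem~\ref{finite}). So for each $p$, the classification for all $n$ is a finite problem.
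\item If $p<\min\{n-1,5\}$, then $\Pi$ is swap closed, and this is sharp for every $n\ge4$. For $p=3$, the example of Bloom and Sagan and its transpose are the only exceptions (Theorem~\ref{swap}).
\end{itemize}

We use the following standard facts, for which see~\cite{sag}. Parts (b) and (c) are due to Knuth~\cite{knu} and Greene~\cite{gre}. A \emph{move} interchanges the values $a$ and $a+1$ in a permutation when $a-1$ or $a+2$ is positioned between them.

\begin{thm}\label{RS}
\begin{enumerate}
\item[(a)] $Q(\pi)=P(\pi^{-1})$, and $Q(\pi)$ has the same word as $\pi$. The entries $1,\dots,j$ of $Q(\pi)$ form $Q(\pi_1\dots\pi_j)$.
\item[(b)] $Q(\pi)=Q(\si)$ if and only if $\pi$ and $\si$ are connected by moves.
\item[(c)] The number of boxes in the first $h$ rows (columns) of $Q(\pi)$ is the largest size of a union of $h$ increasing (decreasing) subsequences of $\pi$.
\item[(d)] The rows of a tableau $T$, read from bottom to top, form a member of $K(T)$.
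\end{enumerate}
\end{thm}

The paper is organized as follows. Section~\ref{ex} develops the basic operation, which is to add an entry, make a move, and delete an entry. This operation is also the basis of the arguments in~\cite{bs}. Sections~\ref{fs}, \ref{st}, and~\ref{sc} prove the three results in turn. No computer calculations are used.

\section{Exchanges}\label{ex}

It is convenient to work with $Y=\Pi^{-1}$. Two permutations are \emph{equivalent} if they have the same $Q$-tableau, and \emph{class} will refer to this relation. By Theorem~\ref{RS}(b), corresponding factors of equivalent permutations are equivalent. Call $Y\sbe\fS_n$ \emph{closed} if $Y^{-1}$ is pattern-Knuth closed. This says that moves preserve the property of containing a member of $Y$. The words of the members of $Y$ are the \emph{words of $Y$}, and $Y_J=Y\cap\cD_J$.

Two symmetries preserve classes and closure. The \emph{complement} reverses the order of the values and interchanges $U$ and $D$. The \emph{mirror} reverses both values and positions, and reverses the word. We use the images of our statements under these symmetries freely.

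An \emph{exchange} of $\pi\in\fS_n$ is a permutation in $\fS_{n+1}$ obtained as follows. Interchange two consecutive values of $\pi$. Then insert a new entry, in a position between them, whose value is just below both or just above both. An exchange is one move away from a permutation containing $\pi$. A \emph{deletion} of $\si$ is a permutation $\si-z$ obtained by removing one entry $z$. Removing the $i$th entry removes letter $i-1$ or letter $i$ of the word. The next lemma is a form of the finite test for closure in~\cite{hps}.

\begin{lem}\label{test}
A union of classes $Y\sbe\fS_n$ is closed if and only if every exchange of a member of $Y$ has a deletion in $Y$.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, let $\si$ contain a copy of $\pi\in Y$ and make a move on $\si$. The copy survives unless it uses both interchanged entries. If it uses all three entries involved, it becomes a permutation equivalent to $\pi$. Otherwise the copy and the third entry become an exchange of $\pi$.
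\end{proof}

Join two words of $Y$ if they are subwords of a common word of length $n$. The \emph{components} of $Y$ are the unions of the sets $Y_J$ over the components of this graph. The word of an exchange of $\pi$ contains the word of $\pi$. So Lemma~\ref{test} and Theorem~\ref{bs}(b) give the following.

\begin{cor}\label{comp}
A union of classes is closed if and only if its components are closed. If $J$ is an isolated word of a closed set $Y$, then $Y_J=\cD_J$.\qed
\end{cor}

A \emph{rise} of a permutation is a maximal increasing factor, a \emph{fall} is a maximal decreasing factor, and a \emph{line} is either of these. A line may have only one entry. The positions of the lines depend only on the word $J$, so we also speak of the lines of $J$. Inserting a new entry into a line $\ell$, in sorted order, gives a word $J+\ell$ with one more $U$ or one more $D$. Every word with one more letter which contains $J$ arises from exactly one line.

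A permutation is a \emph{skew sum} at $t$ if each of its first $t$ entries exceeds all the entries after position $t$. It is a \emph{direct sum} at $t$ if the opposite inequalities hold. We use the usual symbols $\ominus$ and $\oplus$. Put
$$
h_t(\pi)=(N_t,N_{t-1},\dots,N_1),\qquad N_i=\#\{j>t\mid \pi_j>\pi_i\}.
$$
This vector vanishes exactly when $\pi$ is a skew sum at $t$. Vectors are always compared lexicographically.

\begin{lem}\label{raise}
Let $\pi$ have word $J$ with $J_t=D$, let $R$ be the rise beginning at position $t+1$, and suppose $h_t(\pi)\ne0$. Then some permutation equivalent to $\pi$ has an exchange $\si$ with word $J+R$ such that
\begin{enumerate}
\item[(a)] $\si_1\dots\si_t$ is equivalent to $\pi_1\dots\pi_t$,
\item[(b)] $h_t(\si)<h_t(\pi)$, and
\item[(c)] if $J_{t-1}=U$, then no deletion of $\si$ removes letter $t$.
\end{enumerate}
\end{lem}
\begin{proof}
If $t>1$ and $\pi_{t-1}<\pi_{t+1}$, put $i=t-1$. Otherwise let $i\le t$ be largest with $N_i>0$. Let $g$ be the least entry after position $t$ which exceeds $\pi_i$. In both cases, $\pi_i$ and $g$ are the two rightmost entries with values in $[\pi_i,g]$.

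We claim that the values in this interval can be rearranged by moves so that those two positions hold consecutive values, in increasing order. After taking inverses and mirrors, the claim is that a permutation in which $1$ precedes $2$ is Knuth equivalent to one with the factor $12$. This follows from Theorem~\ref{RS}(d), since $1$ and $2$ begin the first row of its $P$-tableau.

Rearrange in this way, interchange the two consecutive values, and insert into $R$ a new entry just below both. The new entry is positioned between them, so we have an exchange $\si$. The interchanged entries are not adjacent, so the word of $\si$ is $J+R$. Part (a) is clear. The number $N_i$ drops by one and $N_j$ is unchanged for $i<j\le t$, which gives (b).

For (c) we need $\si_{t+1}<\si_{t-1}$ and $\si_{t+2}<\si_t$. Every inversion between one of the first $t$ positions and a later position persists throughout the construction. Both the new entry and the old first entry of $R$ are therefore below $\si_t$. In the first case the new entry is below $\si_{t-1}$, and in the second case the old first entry of $R$ is.
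\end{proof}

We also need a simpler procedure which does no rearranging. Let $\xi\ze$ be a factor of $\pi\in Y$ whose values form an interval, where $Y$ is closed. Suppose there is an ascent between $\xi$ and $\ze$, and let $C$ be the fall beginning at the first entry of $\ze$. Call an entry of $\xi$ \emph{misplaced} if it exceeds an entry of $\ze$. If $z$ is the least misplaced entry, then $z-1$ lies in $\ze$. Interchange $z$ and $z-1$, and insert into $C$ a new entry just above both, counting it as part of $\ze$. This is an exchange in which $C$ is lengthened and the pattern of $\xi$ is unchanged. Now pass to a deletion lying in $Y$.

\begin{lem}\label{sep}
If $\xi$ and $\ze$ remain nonempty and separated by an ascent after each deletion, then repeating this step eventually leaves no misplaced entries.
\end{lem}
\begin{proof}
Consider the number of misplaced entries, followed by the number of entries of $\ze$ below the least misplaced one. The exchange decreases this pair and the deletion cannot increase it.
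\end{proof}

We call this procedure \emph{separating $\xi$ from $\ze$ using $C$}. Its mirror image uses the fall at the end of $\xi$, and its exchanges leave the pattern of $\ze$ unchanged.

\section{Forbidden subwords}\label{fs}

\begin{thm}\label{subword}
Let $\Pi\sbe\fS_n$ be a pattern-Knuth closed union of $p$ Knuth classes. If $K(T)\sbe\Pi$, then neither $U^pDU^p$ nor $D^pUD^p$ is a subword of the word of $T$. For every $p\ge1$ and $n\ge2p$, this fails if the exponents are replaced by $p-1$.
\end{thm}

The \emph{level} of a permutation is the largest $m$ such that its word has $U^mDU^m$ as a subword. The identity has level $0$. The idea is that each missing level forces many classes just above it.

\begin{prop}\label{gap}
If a closed set $Y$ has a member of level $m\ge1$ and no member of level $m-1$, then it has at least $m+1$ classes of level $m$.
\end{prop}
\begin{proof}
Label the falls of a permutation with $k$ ascents as $C_0,\dots,C_k$, so that $C_i$ has $i$ ascents to its left. In a permutation of level $m$, call a fall \emph{critical} if it contains a descent with at least $m$ ascents on each side. Only $C_m$ and $C_{k-m}$ can be critical, and $k\ge2m$. Let $e$ be the least number of critical falls in a member of $Y$ of level $m$. Let $Z$ be the set of members of $Y$ of level $m$ having $e$ critical falls, one of which is $C_m$. Taking mirrors if necessary, we may assume $Z\ne\emptyset$.

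\step{Claim.} \emph{Let $\pi\in Z$ have word $J$, and let $\si$ have word $J+\ell$, where $\ell$ is one of $C_0,\dots,C_m$, one of the last $m$ falls, or the rise beginning at the last entry of $C_m$. Let $\tau\in Y$ be a deletion of $\si$ which leaves a descent of $C_m$. Then $\tau\in Z$, and the letter removed is not one of the first $m$ letters $U$.}

\medskip
Indeed, $\si$ has level $m$ and the same critical falls as $\pi$. So $\tau$ has level at most $m$. The surviving descent of $C_m$ shows that its level is at least $m-1$, and hence exactly $m$. Each critical fall of $\tau$ comes from one of $\si$. By the minimality of $e$, all of these remain critical, which proves the claim.

For $0\le i<m$, let $Z_i$ consist of the members of $Z$ of the form
$$
C_0\oplus\dots\oplus C_{i-1}\oplus(\xi\ominus\ze),
$$
where the descent between $\xi$ and $\ze$ belongs to $C_m$. Both $\xi$ and $\ze$ contain an ascent. If $C_m$ has only one descent, then the two entries before it exceed the two after it, so no deletion can remove it.

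We first show $Z_0\ne\emptyset$. Choose $\pi\in Z$ with $(t,h_t(\pi))$ minimal, where $t$ is the last descent of $C_m$. If $h_t(\pi)\ne0$, take $\si$ from Lemma~\ref{raise} and a deletion $\tau\in Y$ of $\si$. By Lemma~\ref{raise}(c) and the claim, $\tau\in Z$. In the word of $\si$, letter $t$ is followed by $UU$. So either the last descent of $C_m$ in $\tau$ is $t-1$, or it is $t$ and the deleted entry came after position $t$. In the latter case $h_t(\tau)\le h_t(\si)<h_t(\pi)$. Both contradict minimality, so $\pi\in Z_0$.

Next take a member of $Z_i$ with $i\le m-2$, and separate $C_i$ from everything after it, using $C_i$. The exchanges leave the pattern of the entries after $C_i$ unchanged. These entries include $C_{m-1}$, so a descent of $C_m$ always survives and the claim applies at every step. In particular the first $m$ ascents persist, and we end in $Z_{i+1}$. Thus every $Z_i$ is nonempty.

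Define
$$
\phi(\pi)=\lis\pi-\lis(C_m\dots C_k),
$$
which is constant on classes. We show that $\phi$ takes all the values $0,\dots,m$ on $Z$.

For $i<m$, choose a member of $Z_i$ with the fewest ascents. For $j=k,k-1,\dots,k-m+1$ in turn, separate the part of $\ze$ preceding $C_j$ from $C_j$, using $C_j$. These exchanges take place within $\ze$, so by the claim we remain in $Z_i$. By minimality no ascent is ever removed. At the end $\ze$ is a direct sum of $m+1$ nonempty parts, so $\lis\ze\ge m+1\ge\lis\xi$. Hence $\lis\pi=i+\lis\ze$ and $\lis(C_m\dots C_k)=\lis\ze$, giving $\phi=i$.

Finally, take a member of $Z_{m-1}$ and separate $C_{m-1}$ from everything after it, this time using $C_m$. Each exchange has at least two descents in $C_m$, so the claim again applies. We obtain $C_0\oplus\dots\oplus C_{m-1}\oplus(C_m\dots C_k)$, for which $\phi=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subword}]
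Suppose $Y=\Pi^{-1}$ has a member of level $m$. We show by induction that it has at least $m+1$ classes of level at most $m$. This is clear for $m=0$. If level $m-1$ occurs, use induction, and otherwise use Proposition~\ref{gap}. Hence $m<p$. Complementation handles $D^pUD^p$.

For sharpness, take $\Pi=\cD_J^{-1}$ with $J=U^{p-1}DU^{n-p-1}$. There are exactly $p$ tableaux with this word, one of each shape $(n-i,i)$ for $1\le i\le p$.
\end{proof}

The theorem says that no $D$ lies between the $p$th $U$ from the left and the $p$th $U$ from the right, when these occur in that order. So we have the following.

\begin{cor}\label{runs}
In each word of a closed set with at most $p$ classes, all but at most $2p-2$ of the letters $U$ lie in one run. The same is true of the letters $D$.\qed
\end{cor}

\section{Stretching}\label{st}

Encode a tableau $T$ by the sequence whose $i$th term is the row containing $i$. Its \emph{row stretch} $T^+$ is obtained by adding one more $1$ to the leftmost longest block of consecutive $1$'s. The map $T\mapsto T^+$ is injective, since the lengthened block is the unique longest one. The \emph{column stretch} is defined in the same way using columns. A union of classes is stretched by stretching each of its tableaux.

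\begin{thm}\label{finite}
Fix $p\ge1$ and put $N=(4p+6)^2$.
\begin{enumerate}
\item[(a)] Let $\Pi$ be a pattern-Knuth closed union of at most $p$ Knuth classes in $\fS_n$. If the words of all its tableaux have the factor $U^N$, then its row stretch is pattern-Knuth closed. The same holds for $D^N$ and the column stretch.
\item[(b)] Every pattern-Knuth closed union of $p$ Knuth classes in $\fS_n$ is a disjoint union of sets of the following kind. Start with a pattern-Knuth closed subset of $\fS_k$, where $k\le2(4p+7)^2$. Apply some column stretches as in (a), and then some row stretches as in (a).
\end{enumerate}
\end{thm}

Conversely, any union of such sets is pattern-Knuth closed by Lemma~\ref{test}. So the theorem describes all the sets with $p$ classes by finitely many two-parameter families.

A \emph{string} in a permutation is an increasing factor such that either no entry to its left, or no entry to its right, has a value between two of its entries.

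\begin{lem}\label{string}
Suppose the word of $\pi$ has at most $q$ letters $U$ outside one run. Let $g$ be an entry of a string which has at least $q+2$ entries on each side of $g$. Then $Q(\pi)=Q(\pi-g)^+$.
\end{lem}
\begin{proof}
Write $\pi=\xi R\ze$, where $R$ is the rise given by that run. The string lies in $R$. Two positions recorded in the same row of $Q(\pi)$ have an ascent between them. Positions of $\xi R$ in the second row lie below positions of $\xi$ in the first row. So the second row has length at most $q+2$. The same bound holds for $\pi-g$.

Consider a prefix of $\pi$ containing the string, and $h\le q+2$ disjoint decreasing subsequences of this prefix. Each uses at most one entry of the string. If no entry on the left has a value inside the range of the string, we can replace the entries used by the largest entries of the string, in the same order. The subsequences remain decreasing and now avoid $g$. In the other case we use the smallest entries. By Theorem~\ref{RS}(c), deleting $g$ does not change the first $q+2$ column lengths of the shape of the prefix. It therefore just removes a box from the first row.

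Along an increasing factor the row numbers in $Q$ weakly decrease, so they are determined by the shapes before and after that factor. Hence the sequence encoding $Q(\pi)$ is that of $Q(\pi-g)$ with a $1$ inserted at the end of the string. The positions of the string lie in distinct columns, so in $\pi-g$ its last $q+2$ positions are in the first row. Every other block of $1$'s lies in a different rise and has length at most $q+1$. So the longest block was lengthened.
\end{proof}

\begin{prop}\label{stretch}
Let $Y\sbe\fS_n$ be a union of classes. Suppose each of its words has at most $q$ letters $U$ outside one run, at most $q$ letters $D$ outside one run, and a run of at least $(2q+10)^2$ letters $U$. Then $Y$ is closed if and only if $Y^+$ is closed.
\end{prop}
\begin{proof}
Let $\pi$ satisfy these conditions on its word and let $\si$ be an exchange of $\pi$. One side of the long rise $R$ of $\pi$ has at most $2q$ entries. Discard from $R$ any interchanged entries. Cut what remains at the values of the entries on the short side, at the value of the interchanged pair, and at the position of the new entry. There are at most $2q+3$ pieces, so one has at least $2q+10$ entries. This piece is a string in both $\pi$ and $\si$. Let $g$ be a middle entry of it.

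Lemma~\ref{string} applies to $\pi$. So each stretch below adds one $U$ to the long run, and the words of $Y^+$ also satisfy the conditions. The string around $g$ is long enough for the lemma even after another entry is deleted.

Suppose $Y$ is closed and $\pi\in Y^+$. Then $\pi-g\in Y$ and $\si-g$ is an exchange of it. Hence $\si-g-z\in Y$ for some $z$, and Lemma~\ref{string} gives $\si-z\in Y^+$. So $Y^+$ is closed by Lemma~\ref{test}.

Now suppose $Y^+$ is closed and $\pi\in Y$. Insert an entry $g'$ immediately after $g$, with value just above $g$, to obtain $\pi^*$ and $\si^*$. Then $\pi^*\in Y^+$ and $\si^*$ is an exchange of it, so $\si^*-z\in Y^+$ for some $z$. If $z\ne g'$, then Lemma~\ref{string} gives $\si-z\in Y$. If $z=g'$, then $\si\in Y^+$ and the lemma gives $\si-g\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Part (a) follows from Corollary~\ref{runs} and Proposition~\ref{stretch} with $q=2p-2$.

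For (b), let $Y$ be a component of $\Pi^{-1}$. It is closed, and the numbers of $U$'s in its words differ by at most $p-1$. If some word has more than $N+3p$ letters $U$, then every word has a run of more than $N$ letters $U$. As in the previous proof, every member then has a string to which Lemma~\ref{string} applies. So $Y=Y_0^+$, where $Y_0$ satisfies the hypotheses of Proposition~\ref{stretch} and is therefore closed. Each word has lost one $U$, so we can repeat until no word has more than $N+3p$ letters $U$. Then do the same for $D$. The final length is at most $2(N+3p)+1\le2(4p+7)^2$.
\end{proof}

\section{Swap closure}\label{sc}

\begin{thm}\label{swap}
For $n\ge4$, the least number of Knuth classes in a subset of $\fS_n$ which is pattern-Knuth closed but not swap closed is $\min\{n-1,5\}$. The only such sets with three classes, for any $n$, are the union of the Knuth classes of shape $(3,1)$ and the union of those of shape $(2,1,1)$.
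\end{thm}

Thus for $n\ge6$, pattern-Knuth closure and swap closure agree on unions of at most four Knuth classes, and not on unions of five.

Throughout the lemmas, $Y\sbe\fS_n$ is closed and $W$ is its set of words. A word $J\in W$ is \emph{complete} if $Y_J=\cD_J$. By Theorem~\ref{bs}(a), $Y^{-1}$ is swap closed exactly when every word of $Y$ is complete. A word is \emph{plain} if it has at most two runs. A word $J\in W$ is \emph{thin} if it is not plain and $Y_J$ is a single class.

A run is \emph{inner} if it is neither first nor last. An inner run $D^c$ lies in a factor $UD^cU$, which describes $c+3$ consecutive entries of a permutation. Call the run \emph{soft} if these entries contain an increasing subsequence of length three, and \emph{hard} otherwise. This \emph{type} is constant on classes. The types of inner runs of $U$'s are defined by complementation. We need three immediate facts about an inner run $D^c$.
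\begin{itemize}
\item It is hard if the permutation is a skew sum at one of its descents.
\item It is soft if the permutation is a direct sum at one of the two adjacent ascents.
\item If $c=1$ and it is hard, then no deletion removes it.
\end{itemize}

Say that $L\in W$ \emph{serves} a line $\ell$ of $J$ if $L\ne J$ and $L$ is a subword of $J+\ell$. The next lemma is a precise form of the known fact that two words have at most two common supersequences with one more letter~\cite{lev}.

\begin{lem}\label{flip}
Let $s$ and $t$ be the first and last places where $J$ and $L$ differ. A line served by $L$ ends at position $s$ or begins at position $t+1$, and there is at most one of each kind. If $L$ serves two lines, then they are disjoint, the letters $J_s,\dots,J_t$ between them alternate, and $L$ is obtained by complementing those letters.
\end{lem}
\begin{proof}
Let $J$ and $L$ arise from a word $M$ by deleting letters $i$ and $j$. If $i<j$, we may take $i$ last in its run and $j$ first in its run. Then $s=i$ and $t=j-1$. Also $M$ is $J$ with the complement of $J_s$ inserted before $J_s$, and $L_{k+1}=J_k$ for $s\le k<t$. If $j<i$, then similarly the complement of $J_t$ is inserted after $J_t$, and $J_{k+1}=L_k$ for $s\le k<t$. When both occur, the inequality $L_s\ne J_s$ propagates and gives the last assertion.
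\end{proof}

We also use the following elementary cancellation rule. If $A\ne B$ have equal length, then a common subword of $\al A\ga$ and $\al B\ga$ with one letter fewer has the form $\al E\ga$, where $E$ is a common subword of $A$ and $B$. Indeed, the deleted letters can be moved within their runs to the first and last places where the words differ.

\begin{lem}\label{alt}
Let $\pi\in Y_J$, and let $J_t=D$ separate the rises $R$ and $R'$, in either order. Call the entries on the same side of this descent as $R'$ the \emph{far side}. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is a sequence in $Y_J$ from $\pi$ to a skew sum at $t$, along which the class of the far side is constant and $\lis$ and $\lds$ change by at most one at each step.
\item[(ii)] $R$ is served by the word $L$ of a deletion of some $\si\in\cD_{J+R}$ whose far side is equivalent to that of $\pi$. If $R'$ has at least two entries, then $L$ is not $J$ with letter $t$ complemented.
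\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, $R$ is on the right. Apply Lemma~\ref{raise} repeatedly, each time passing to a deletion in $Y$. If the deletion has word $J$, then the entry removed comes after position $t$, so $h_t$ has decreased. Up to equivalence, each step inserts one entry and deletes one, which bounds the changes in $\lis$ and $\lds$. So (i) holds unless some deletion has another word. In that case (ii) follows from Lemma~\ref{raise}(a) and (c).
\end{proof}

Consider an inner run in $J=\al UD^cU\ga$, and let $C$ be its fall. The rises meeting $C$ are denoted $R_0,\dots,R_c$ from left to right. Apply Lemma~\ref{alt} at each descent of the run, with both choices of $R$. If the run is soft throughout $Y_J$, then (i) is impossible and we obtain the following condition.
\begin{enumerate}
\item[(S)] For $0\le i\le c$, the rise $R_i$ is served by a word $L_i$, which is a subword of $\al UD^iUD^{c-i}U\ga$. We can choose $L_1\ne\al UUD^{c-1}U\ga$. We can also choose $L_{c-1}\ne\al UD^{c-1}UU\ga$, although for $c=2$ this may be a different choice.
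\end{enumerate}
If the run is hard throughout $Y_J$, the complement of the lemma at the two adjacent ascents gives the following.
\begin{enumerate}
\item[(H)] $C$ and the falls just before and after it are served by words $L_C$, $L_-$, and $L_+$. These are subwords of
$$
\al UD^{c+1}U\ga,\qquad \al D\underline{U}D^cU\ga,\qquad \al UD^c\underline{U}D\ga,
$$
respectively, and the underlined letters are not deleted. If $\al$ ends in $D$, we can choose $L_C\ne\al D^{c+1}U\ga$. If $\ga$ begins with $D$, we can choose $L_C\ne\al UD^{c+1}\ga$.
\end{enumerate}
We use the same names for the complementary conditions on inner runs of $U$'s. Every inner run of a thin word satisfies (S) or (H), according to its type.

By Lemma~\ref{flip}, in (S) we have $L_0\ne L_c$. In (H), neither $L_-$ nor $L_+$ serves $C$, and $L_-=L_+$ only if $c=1$ and both equal $\al DUD\ga$.

When $n\ge5$, the words supplied by either condition are not all plain. In (S) with $c\ge2$, the word $L_1$ has at least three runs. In the other cases, if they were all plain, then $c=1$ and they would include both $\al DUU\ga$ and $\al UUD\ga$. These are both plain only when $\al$ and $\ga$ are empty.

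\begin{lem}\label{three}
For $a,b,c\ge1$, there are $\min\{a,b\}+1$ classes with word $J=U^aD^cU^b$. If $J\in W$ is not complete, then its inner run satisfies (S) or (H).
\end{lem}
\begin{proof}
In a tableau with this word, the first $a+c+1$ entries form a fixed hook, and the rest extend the first two rows. So the classes correspond to the values of $\lis$ from $\max\{a,b\}+1$ to $a+b+1$. If (S) and (H) both fail, Lemma~\ref{alt}(i) leads from any member of $Y_J$ to a skew sum within the run, and also to a direct sum at an adjacent ascent. These have the two extreme values of $\lis$, and all values in between occur on the way.
\end{proof}

\begin{lem}\label{twoflips}
If $Y$ has at most four classes, then $W$ does not contain all three of $\al UDDU\ga$, $\al UUDU\ga$, and $\al UDUU\ga$.
\end{lem}
\begin{proof}
Suppose it does. At least one of the last two words is thin, say $\al UUDU\ga$. By (S) or (H), some other word $M\ne\al UUUU\ga$ of $Y$ is a subword of $\al UUUDU\ga$ or $\al UUDUD\ga$. Neither of the other listed words qualifies, so $M$ is a fourth word. Then $\al UDUU\ga$ is also thin, and in the same way $M$ is a subword of $\al UDUUU\ga$ or $\al DUDUU\ga$. Among the four possible pairs of five-letter factors, the only common subword of length four is $UUUU$. This is a contradiction.
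\end{proof}

We can now treat the sets with few classes.

\begin{prop}\label{small}
Suppose $Y$ has $p\le4$ classes and some word is not complete. Then either $p=4$ and $n\le5$, or $Y$ consists of the three classes of shape $(3,1)$ or of shape $(2,1,1)$.
\end{prop}
\begin{proof}
\textbf{Step 1: there is a thin word.}
Suppose not, and let $J\in W$ be incomplete. Then $Y_J$ has at least two classes and $\cD_J$ has at least three, so $n\ge5$. Any other word of $Y$ which is not plain has two classes, and is then the only other word. Hence neither (S) nor (H) holds for any inner run of $J$, and each inner run takes both types in $Y_J$. By Lemma~\ref{three} and symmetry, $J=U^aD^cU^bD\ga$ with $a,b,c\ge1$.

Label a class by the types of the second and third runs, writing $s$ for soft and $h$ for hard. Let $\ell_1$ be the fall ending at position $a$, and let $\ell_2$ be the rise beginning just after the last displayed $D$. The words $J+\ell_1$ and $J+\ell_2$ have at least five runs, so no plain word serves $\ell_1$ or $\ell_2$.

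If $\ell_1$ is not served, Lemma~\ref{alt}(i) at letter $a$ makes the second run soft without changing the type of the third. So $ss$ and $sh$ occur. Likewise, if $\ell_2$ is not served, then $ss$ and $hs$ occur.

If both are served, then it is by the only other word, and so no further line is served. Using the fall of the second run, Lemma~\ref{alt}(i) gives a direct sum at $a+c+1$, which has label $sh$. It also gives a direct sum $\xi\oplus\ze$ at $a$. Apply the complement of Lemma~\ref{sep} within $\ze$, at the last descent of the second run, using the rise of the third run. The word stays $J$, so each deletion is from that rise. We reach $\xi\oplus(\ze'\ominus\ze'')$, which has label $ss$.

As each run takes both types, $Y_J$ has at least three classes in every case. By Corollary~\ref{comp}, some word serves a line of $J$. So $Y_J$ has exactly three classes and the only other word is plain. Hence $\ell_1$ and $\ell_2$ are not served, and the labels are $ss$, $sh$, and $hs$. Since a plain word serves a line, $J$ has four runs and one of its inner runs has length one. By symmetry, $J=U^aDU^bD^e$.

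If $b=1$, only three tableaux have this word: the box $(2,2)$ contains $a+3$, contains $a+4$, or is absent. This contradicts incompleteness. If $b\ge2$, start from the class $hs$ and apply Lemma~\ref{alt} at the last $U$, using the last fall. The far side determines the type of the second run. So (ii) cannot occur, because obtaining a plain word would require removing a hard $D$. Then (i) gives a class $hh$, again a contradiction.

By (S) and (H), it follows that $W$ has three or four words.

\step{Step 2: three words.}
First suppose that some thin word $J$ has only soft inner runs. By symmetry one of them is $D^c$. The other two words are $L_0$ and $L_c$. They serve rises meeting $C$, so $C$ is not served. Thus the runs next to $D^c$ cannot satisfy (S), and $J=U^aD^cU^b$.

If $c\ge2$, we can choose $L_1$ not serving $R_0$, so $L_1=L_c$. Lemma~\ref{flip} gives $c=2$ and $L_2=U^aDU^{b+1}$. Similarly $L_0=U^{a+1}DU^b$, contradicting Lemma~\ref{twoflips}. So $c=1$, $L_0=U^{a+1}DU^{b-1}$, and $L_1=U^{a-1}DU^{b+1}$. Each of these two words is plain or fails both (S) and (H), and so is complete by Lemma~\ref{three}. Therefore
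$$
p=\min\{a+1,b-1\}+\min\{a-1,b+1\}+3,\qquad n=a+b+2.
$$
This gives $p\ge5$ when $n\ge6$, and $p=4$ when $n=5$. When $n=4$ it gives the three classes of shape $(3,1)$.

Now suppose every thin word has a hard inner run. Take one such word and run. By (H) and symmetry, the three words are
$$
J=\al UDU\ga,\qquad L=L_-=L_+=\al DUD\ga,\qquad M=L_C,
$$
and $M$ is a subword of $\al UDDU\ga$. The word $J$ serves the two rises of $L$ flanking the displayed factor, and so no other line of $L$. Hence the middle $U$ of $L$ fails (S), which needs two further words. It also fails (H), since $UDDU$ and $DUUD$ have no common subword of length three. So this $U$ takes both types in $Y_L$. It follows that $p=4$ and $Y_M$ is one class. We may therefore assume $n\ge6$.

Suppose $M$ is thin. The same argument shows that $L$ is obtained from $M$ by complementing three consecutive letters. So $J$ and $M$ differ on the symmetric difference of two intervals of length three. One of them is $[t-1,t+1]$, where $t$ is the displayed descent of $J$. Their first difference is thus not at $t+1$, and their last is not at $t-1$. By Lemma~\ref{flip}, $M$ does not serve $C$, a contradiction.

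So $M$ is plain. By symmetry $M=\al DDU\ga$, where $\al$ is a power of $D$ and $\ga=U^e$. As $M$ is the only word serving $C$, condition (H) forces $\al$ to be empty. Now $L=DUDU^e$ with $e\ge2$. Its fall beginning at position $5$ is served by neither $J$ nor $M$. By Lemma~\ref{alt}(i) at letter $4$, there are two classes in which letter $3$ is soft, one for each type of letter $2$. The rise of $L$ in positions $2,3$ is not served, so letter $3$ fails (S) and is hard in a third class. This gives $p\ge5$, a contradiction.

\step{Step 3: four words.}
Here $p=4$ and every word is plain or thin. We assume $n\ge6$ and derive a contradiction. We first observe that
\begin{equation}\label{drift}
\text{if a word of $Y$ ends in $UDU^b$ with $b\ge1$, then a word of $Y$ ends in $UD$.}
\end{equation}
To see this, choose a word ending in $U^kDU^b$, where $k\ge1$ and $b\ge0$, with $b$ minimal and then $k$ maximal. Suppose $b\ge1$. If the $D$ is soft, $L_0$ ends in $U^{k+1}DU^b$ or $U^{k+1}DU^{b-1}$. If it is hard, $L_+$ ends in $UDU^{b-1}$ or $UDU^{b-2}$. Both contradict our choice.

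\step{Case 1: a soft inner run of length $c\ge2$.}
Write $J=\al UD^cU\ga$. We can choose $L_1$ serving neither $R_0$ nor $R_c$. For $c=2$ this follows from Lemmas~\ref{flip} and~\ref{twoflips}. For $c\ge3$ it follows from Lemma~\ref{flip}. In that case $L_{c-1}$ can be chosen in the same way, so $L_{c-1}=L_1$, which forces $c=3$ and $L_1=\al UDUDU\ga$. In either case $W=\{J,L_0,L_1,L_c\}$, and $C$ is not served.

Suppose $\al$ contains a $D$. The run before $D^c$ is then inner, and it is hard because $C$ is not served. By (H), some word serves the rise before $R_0$ but not $R_0$ itself. This word is $L_1$ or $L_c$. By Lemma~\ref{flip} it is $L_1$, and we have $c=2$, $\al=\al'D$, and $L_1=\al'UDUDU\ga$. As $L_1$ serves at most two lines, $\ga$ cannot also contain a $D$.

So after taking mirrors, we may assume that $J$ ends in $DDU^b$ with $b\ge1$ and that $L_1$ ends in $UDU^b$. (If $J=U^aDDU^b$, then $L_1$ is $U^{a-1}DUDU^b$ or $U^aDUDU^{b-1}$.) But $L_c$ ends in $U$, and $L_0$ ends in $U$ or $DD$. This contradicts~\eqref{drift}.

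\step{Case 2: a hard inner run of length $c\ge2$.}
By Case 1, we may take $c$ to be the greatest length of any inner run. Write $J=\al UD^cU\ga$. The other words are $L_-$, $L_+$, and $L_C$, and only $L_C$ serves $C$. In $L_C$ the factor $D^{c+1}$ must be part of the first or last run, say the first. Then $L_C=\al D^{c+1}U\ga$ with $\al$ a power of $D$, and (H) forces $\al$ to be empty.

Now $L_-=DUD\eta$ for some $\eta$, and $L_+$ begins with $UD$ or equals $D^cUD\ga$. So no word begins with $UU$, and only $L_-$ begins with $DU$. Hence no word other than $L_-$ is a subword of $DUUD\eta$, and the second letter of $L_-$ is soft. By (S) there are other words contained in $DDUD\eta$ and in $DUDD\eta$, both keeping the displayed $U$. The first begins with $DDU$, so it is $L_+$ and $c=2$. The second must be $UDD\eta$, so it is $J$. Thus
$$
W=\{UDDU\ga,\ DUDU\ga,\ DDUD\ga,\ DDDU\ga\}.
$$
The third letter of $DDUD\ga$ is an inner run. But none of the other three words is a subword of $DDUDD\ga$ or $DDUUD\ga$, so it fails both (S) and (H).

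\medskip
From now on, every inner run has length one.

\step{Case 3: some inner letter is hard.}
Write $J=\al UDU\ga$. A word serving $C$ has no inner run $DD$. So it is $\al DDU\ga$ with $\al$ a power of $D$, or $\al UDD\ga$ with $\ga$ a power of $D$. If $\al$ and $\ga$ are both nonempty, then (H) implies that both of these occur, and the fourth word is $L_-=L_+=\al DUD\ga$. All four words end in $D$, contradicting the complement of~\eqref{drift}.

Thus a hard letter is always second or next to last in its word. In particular, as $n\ge6$, an inner third letter is soft. By symmetry $J=UDU\ga$, where $\ga$ has at least two letters. By (H) we have $DDU\ga\in W$. Also $L_-$ begins with $DU$.

Suppose $\ga$ contains a $D$. Then it begins with $D$, since $DDU\ga$ has no longer inner run. Condition (S) for the third letter of $DDU\ga$ gives a fourth word, which is a subword of $DDDU\ga$ beginning with $DDDU$. This is not $L_+$, so $L_+=L_-=DUD\ga$, which forces $\ga$ to be a power of $D$. Again all four words end in $D$, a contradiction.

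So $\ga=U^e$ with $e\ge2$. Then $J$, $DDU\ga$, $L_-$, and $L_+$ all end in $U$. By~\eqref{drift} they are not all distinct, so $L_-=L_+=DUDU^e$. Condition (S) for the third letter of this word gives a word ending in $U$ with the factor $UUD$. None of the three words ending in $U$ has this factor.

\step{Case 4: every inner letter is soft.}
Suppose a word has at least four runs. By symmetry it is $J=\al UDUD\ga$, where the two middle letters are inner runs. Let $C$ be the fall of the middle $D$ and $R$ the rise of the middle $U$. By (S) for this $U$, a subword of $\al UDDUD\ga$ keeping that $U$ serves $C$. It must be $\al DDUD\ga$, with $\al$ a power of $D$. Symmetrically, $\ga$ is a power of $U$ and $\al UDUU\ga$ serves $R$.

Condition (S) also gives a word serving the rise before $R$, and a word serving the fall after $C$. By Lemma~\ref{flip}, neither serves $C$ or $R$. So both are the fourth word, which is then $\al UUDD\ga$. Since $\al\ga$ is nonempty, this has an inner run of length two, a contradiction.

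So every word has at most three runs, and by symmetry some thin word is $U^aDU^b$. Repeated use of (S) shows that $W$ contains all $n-1\ge5$ words with exactly one $D$. This final contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{swap}]
The lower bound and the uniqueness for three classes follow from Proposition~\ref{small}. For the construction, let $Y$ consist of all permutations with word $DU^{n-2}$ or $UUDU^{n-4}$, together with those with word $UDU^{n-3}$ whose $D$ is soft. The last set is a single class, namely that with $\lis=n-1$, so $UDU^{n-3}$ is not complete. By Lemma~\ref{three}, $Y$ has
$$
1+\min\{3,n-3\}+1=\min\{n-1,5\}
$$
classes. For $n=4$ it is the example of~\cite{bs}.

We check the condition of Lemma~\ref{test} for an exchange of $\pi\in Y$, with new entry $z$. If the interchanged entries are adjacent, the exchange contains $\pi$. Otherwise deleting $z$ leaves a permutation $\pi'$ with the same word as $\pi$. This is in $Y$ unless the word is $UDU^{n-3}$ and the interchange has made the $D$ hard. In that case $\pi'$ begins with entries $a,b,c,d$ satisfying $c<a<d<b$, and the interchanged pair is $\{a,c\}$ or $\{b,d\}$.

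If $z<b$, delete $b$. The result either has word $DU^{n-2}$, or begins $a,z,c,d$ with $a<z<d$, so that its $D$ is soft. If $z>b$ and $z$ precedes $c$, delete the last entry to obtain the word $UUDU^{n-4}$. If $z>b$ and $z$ follows $c$, delete $d$. The result begins $a,b,c,z$ and has a soft $D$. So $Y$ is closed.
\end{proof}

Together, our theorems show that for any fixed number of classes, failure of swap closure is rare.

\begin{cor}
Fix $p$. The number of pattern-Knuth closed unions of $p$ Knuth classes in $\fS_n$ is $(2n)^p/p!+O(n^{p-1})$. The number of these which are not swap closed is $O(n^{p-4})$.
\end{cor}
\begin{proof}
By the proof of Theorem~\ref{finite}, there are $O(n)$ possibilities for each component. The unions of $p$ of the $2n-2$ superstandard hook classes give the main term. By Theorem~\ref{bs}(c), every other set has at most $p-1$ components. For $n\ge6$, a set which is not swap closed has a component with at least five classes, and so has at most $p-4$ components.
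\end{proof}

For $p\ge5$ we have not listed the finitely many families of Theorem~\ref{finite} explicitly. It would be interesting to do this for $p=5$, the first case in which there are infinitely many examples that are not swap closed.

\end{document}
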